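\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\stww}{\operatorname{stww}}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The order of magnitude of the twin-width of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the twin-width of sparse random graphs up to a constant factor. For random regular graphs and for supercritical Erd\H{o}s--R\'enyi graphs it is $\Theta\big(\sqrt d\,n^{\frac{d-2}{2d-2}}\big)$ with high probability, where $d$ is the maximum average degree. The upper bound also holds, with an absolute constant, for every $n$-vertex graph of maximum degree at most $d$, where $d\ge3$. In particular, the largest twin-width of an $n$-vertex cubic graph is $\Theta(n^{1/4})$. This improves both the upper and the lower bound of Hendrey, Norin, Steiner and Turcotte.
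\end{abstract}
\maketitle

\section{Introduction}

Twin-width, introduced by Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}, measures the error that must be tolerated when a graph is reduced to a point by successive identifications of vertices. It is bounded on many structured classes, but a counting argument shows that it is unbounded on cubic graphs~\cite{BGKTW}. Ahn, Hendrey, Kim and Oum~\cite{AHKO} proved that the twin-width $\tww(G)$ of every graph $G$ with $m$ edges satisfies
\begin{equation}\label{e:sqrt}
\tww(G)=O(\sqrt m).
\end{equation}
Ahn, Chakraborti, Hendrey, Kim and Oum~\cite{ACHKO} showed that this is the right order for $G(n,p)$ when $726\ln n/n\le p\le 1/2$.

Sparser random graphs were treated by Hendrey, Norin, Steiner and Turcotte~\cite{HNST}. The relevant parameter there is the \emph{maximum average degree} $\mad(G)$, the largest average degree of a subgraph of $G$. For random regular and Erd\H{o}s--R\'enyi graphs of at most logarithmic average degree, their main theorem states that, with high probability,
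\begin{equation}\label{e:old}
n^{\frac{d-2}{2d-2}}\cdot\Omega\Big(\frac{d}{\sqrt{\log n}}\Big)\le\tww(G)\le n^{\frac{d-2}{2d-2}}\cdot e^{O(d^{-1}\sqrt{\log n}\,\log\log n+\log d)},
\end{equation}
where $d=\mad(G)$. To our knowledge these are the best bounds available. For constant $d$ their ratio exceeds every power of $\log n$.

We close this gap. Our first result concerns graphs of given maximum degree.

\begin{thm}\label{t:regular}
Let $d\ge3$ be an integer. Every $n$-vertex graph $G$ of maximum degree at most $d$ satisfies
\[\tww(G)=O\big(\sqrt d\,n^{\frac{d-2}{2d-2}}\big).\]
If $d\le n^{1/3}$ and $dn$ is even, then almost all $n$-vertex $d$-regular graphs have twin-width $\Omega\big(\sqrt d\,n^{\frac{d-2}{2d-2}}\big)$. Both implied constants are absolute.
\end{thm}

The same formula holds for Erd\H{o}s--R\'enyi graphs, where the degrees are unbounded and $\mad(G)$ need not be an integer.

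\begin{thm}\label{t:main}
Let $\eps>0$ be fixed, and let $G$ be one of the following:
\begin{itemize}
\item a uniformly random $d$-regular graph on $n$ vertices, with $3\le d\le n^{1/3}$;
\item a uniformly random graph $G(n,m)$ with $(1+\eps)n/2\le m\le n^{4/3}$;
\item a binomial random graph $G(n,p)$ with $(1+\eps)/n\le p\le n^{-2/3}$.
\end{itemize}
Then, with high probability,
\[\tww(G)=\Theta\big(\sqrt d\,n^{\frac{d-2}{2d-2}}\big),\qquad\text{where } d=\mad(G).\]
The implied constants depend only on $\eps$.
\end{thm}

So neither side of \eqref{e:old} is sharp for constant $d$. Together with~\cite{ACHKO}, Theorem~\ref{t:main} gives the order of $\tww(G(n,p))$ for all $(1+\eps)/n\le p\le1/2$. It also shows that \eqref{e:sqrt} is tight for random $d$-regular graphs in the above range precisely when $d=\Omega(\log n)$. This sharpens the answer given in~\cite{HNST} to a question of Sylvester.

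For the upper bounds we keep the plan of~\cite{HNST}: the vertices receive random words such that neighbours have many letters in common, and the graph is contracted by erasing letters. The task is to lose only a bounded number of bits on each edge. Three ingredients make this possible. Edges are weighted, so that rare edges can be ignored once the contraction has begun. Bits are copied along non-backtracking walks of length $O(\log\log n)$. Finally, the information that says which bits two neighbours have in common is itself counted as part of what they have in common.

Related constructions appear in the study of sparse universal graphs. Alon and Capalbo~\cite{AC} used products of walks for bounded-degree graphs, and Alon et al.~\cite{ADJMNS} extended this to graphs of bounded density. Optimal universal graphs for each fixed rational density were recently obtained by Chen, Hou and Liu~\cite{CHL}. We do not use these results. We need a whole chain of sparse quotients, with constants that do not depend on the denominator of the density.

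The lower bounds are proved by counting, as in~\cite{HNST}. The logarithmic loss there comes from treating a quotient of $G$ as an arbitrary degenerate graph. We instead describe the quotient by repeated refinement, following an argument of Klazar~\cite{Klazar}; a similar idea is used in~\cite{BGKTW}.

\subsection*{Preliminaries, basic definitions and notation}
Logarithms written $\log$ are in base $2$, and $[k]=\{1,\dots,k\}$. For real $d\ge2$ put
\[\beta(d)=\frac{d-2}{2d-2},\qquad W=W(n,d)=(dn)^{\beta(d)}.\]
Since $1\le d^{1/(2d-2)}\le\sqrt2$, the quantity $W$ is within a factor $\sqrt2$ of $\sqrt d\,n^{\beta(d)}$.

Theorems~\ref{t:regular} and~\ref{t:main} follow from the next two statements, proved in Sections~\ref{s:upper} and~\ref{s:lower}. The case of $G(n,p)$ reduces to that of $G(n,m)$, with $\eps/2$ in place of $\eps$, by conditioning on the number of edges.

\begin{thm}[Upper bounds]\label{t:upper}\leavevmode
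\begin{itemize}
\item[(i)] If $d\ge3$ is an integer and $G$ has $n$ vertices and maximum degree at most $d$, then $\tww(G)=O(W(n,d))$.
\item[(ii)] If $G=G(n,m)$ with $m\ge(1+\eps)n/2$, then $\tww(G)=O_\eps(W(n,\mad(G)))$ with high probability.
\end{itemize}
\end{thm}

\begin{thm}[Lower bounds]\label{t:lower}
The following hold with high probability.
\begin{itemize}
\item[(i)] If $G$ is a uniformly random $n$-vertex $d$-regular graph with $3\le d\le n^{1/3}$, then $\tww(G)=\Omega(W(n,d))$.
\item[(ii)] If $G=G(n,m)$ with $(1+\eps)n/2\le m\le n^{4/3}$, then $\tww(G)=\Omega_\eps(W(n,\mad(G)))$.
\end{itemize}
\end{thm}

We need a few standard facts about $G=G(n,m)$. Write $\bar d=2m/n$ and $\pi=m/\binom n2$. Any $k$ prescribed edges are all present with probability at most $\pi^k$. Hence, for every vertex $v$,
\begin{equation}\label{e:tail}
\Prob[\deg v\ge k]\le\E\binom{\deg v}{k}\le\frac{\bar d^{\,k}}{k!}\le\Big(\frac{e\bar d}{k}\Big)^k.
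\end{equation}
If $\bar d\to c>1$, then the average degree of the giant component tends in probability to $c+y>2$, where $y<1$ solves $ye^{-y}=ce^{-c}$ (see~\cite[Chapter 5]{JLR}). By monotonicity, there is $\xi=\xi(\eps)>0$ such that, for all $m\ge(1+\eps)n/2$,
\begin{equation}\label{e:giant}
\mad(G)\ge2+2\xi\quad\text{with high probability.}
\end{equation}

For a partition $\mc P$ of $V(G)$, the quotient $G/\mc P$ has vertex set $\mc P$, and two distinct parts are adjacent if some edge of $G$ joins them. A \emph{contraction sequence} is a sequence of partitions that starts with the singletons, ends with $\{V(G)\}$, and merges two parts at each step. The \emph{sparse twin-width} $\stww(G)$ is the least $w$ for which some contraction sequence has all its quotients of maximum degree at most $w$. Twin-width is defined in the same way, except that pairs of parts that are completely joined do not count towards the degree. A part is completely joined to at most $\Delta(G)$ others, so, as noted in~\cite{HNST},
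\begin{equation}\label{e:compare}
\tww(G)\le\stww(G)\le\tww(G)+\Delta(G).
\end{equation}
Sparse twin-width is monotone under taking subgraphs, and adding an edge increases it by at most one.

\section{Upper bounds}\label{s:upper}

To see why a constant-factor bound is plausible, take a cubic graph of large girth and put a random bit on each vertex. Label each vertex by the $L=3\cdot2^r-2$ bits within distance $r$ of it. Neighbours then have $2^{r+1}-2=\frac23L-O(1)$ bits in common. (This example appears in the work of Gerencs\'er and Harangi~\cite{GH} on mutual information.) If $L=\frac34\log n+O(1)$, then each label is used about $n^{1/4}$ times and is compatible with only $O(2^{L/3})=O(n^{1/4})$ other labels. Moreover, there is room to spare later on. If $i$ bits are erased from each label in a balanced way, then only about $2i/3$ common bits are lost, and the number of compatible labels drops by a factor of about $2^{i/3}$.

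In general, each end of an edge has to store a certain share of the common bits. These shares can take about $\log n$ values, and guessing them would cost a factor $\log n$. So we record the shares in a \emph{header} at the start of the label. The header also takes up space, and Lemma~\ref{l:discount} will show that this space is repaid.

We begin with a general way of turning labels into a contraction sequence. Let $G$ be a graph with at least one edge, and let $L\ge s\ge1$ be integers. A \emph{labelling} of $G$ consists of:
\begin{itemize}
\item a \emph{header} $h_v$ for each vertex $v$, taken from a finite set $\mc H$;
\item a \emph{length} $a(h)\in\{0,\dots,L-s\}$ for each $h\in\mc H$;
\item a random binary \emph{word} $\phi(v)$ with at least $L$ positions for each vertex $v$;
\item a \emph{weight} $\kappa(e)\ge1$ for each edge $e$.
\end{itemize}
Only the words are random. Put
\[\omega(v)=\sum_{e\ni v}\kappa(e),\qquad \omega^*=\max_v\omega(v),\qquad T=\sum_v\omega(v),\qquad \mu(h)=\frac1T\sum_{v:\,h_v=h}\omega(v).\]
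For $0\le i\le s$, the first $L-i-a(h_v)$ positions of $\phi(v)$ are \emph{visible at depth $i$}. Let $\mc P_i$ be the partition of $V(G)$ according to header and visible bits. We call its parts \emph{cells}. An edge $e$ is \emph{light at depth $i$} if $\kappa(e)\le2^i$.

\begin{lem}\label{l:label}
Suppose that $A,R\ge1$ and that a labelling of $G$ has the following properties.
\begin{itemize}
\item[(L1)] $\sum_h2^{-a(h)}\le1$, and $\mu(h)\le4\cdot2^{-a(h)}$ for all $h\in\mc H$.
\item[(L2)] Each word is uniformly distributed, and $V(G)$ splits into at most $R$ classes such that the words within each class are mutually independent.
\item[(L3)] For every outcome and every $0\le i\le s$, each cell of $\mc P_i$ is joined to at most $A2^{L-s}$ cells of $\mc P_i$ by edges that are light at depth $i$.
\end{itemize}
Then $\stww(G)=O\big(A2^{L-s}+T2^{-L}+R\omega^*(L+\log R)\big)$.
\end{lem}

\begin{proof}
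By (L1) there are at most $2^{L-i}$ possible pairs (header, visible bits) at depth $i$. Fix such a pair at depth $0$, with header $h$. Let $X_j$ be the sum of $\omega(v)$ over the vertices of the $j$th class that receive this pair. Then
\[\sum_j\E X_j=T\mu(h)2^{a(h)-L}\le4T2^{-L}.\]
Independence and the inequality $e^y\le1+2y$ on $[0,1]$ give $\E e^{X_j/\omega^*}\le e^{2\E X_j/\omega^*}$. So $X_j>2\E X_j+\tau\omega^*$ with probability at most $e^{-\tau}$. Take $\tau=L+\log R$. As $R2^Le^{-\tau}<1$, there is an outcome in which the sum of $\omega$ over each cell of $\mc P_0$ is at most
\[Z=8T2^{-L}+R\omega^*\tau.\]
Fix this outcome.

Each cell of $\mc P_{i+1}$ is a union of at most two cells of $\mc P_i$. Hence the sum of $\omega$ over a cell of $\mc P_i$ is at most $2^iZ$, and the cell meets at most $Z$ edges that are not light at depth $i$. By (L3), $\Delta(G/\mc P_i)\le A2^{L-s}+Z$.

Now contract $G$ through $\mc P_0,\mc P_1,\dots,\mc P_s$ in turn, and then arbitrarily. Until $\mc P_0$ is reached, all degrees are at most $Z$, since all weights are at least one. Between $\mc P_i$ and $\mc P_{i+1}$ they are at most $2\Delta(G/\mc P_{i+1})+1$. After $\mc P_s$ there are at most $2^{L-s}$ parts.
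\end{proof}

Each of the three conditions will be checked in a standard way. For (L1), if $f\ge\mu$ is a positive function on $\mc H$ with $\sum_hf(h)\le2$, then the lengths
\begin{equation}\label{e:length}
a(h)=\big\lceil\log(2/f(h))\big\rceil
\end{equation}
are non-negative and satisfy $f(h)/4<2^{-a(h)}\le f(h)/2$, which gives (L1).

For (L2), suppose that independent \emph{fresh} random bits are placed at the vertices, and that $\phi(v)$ depends only on the fresh bits within distance $r$ of $v$. If the maximum degree is at most $\Delta$, where $\Delta\ge2$, then a greedy colouring of the $2r$th power of $G$ shows that we may take $R=\Delta^{2r+1}$.

For (L3), suppose that we know the cell of $v$ at depth $i$ and the header $h'$ of $u$. Suppose that we also know $\sigma$ disjoint pairs of visible positions, one in $\phi(v)$ and one in $\phi(u)$, that carry equal bits. Then the number of possibilities for the cell of $u$ is at most
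\begin{equation}\label{e:count}
2^{L-i-a(h')-\sigma}.
\end{equation}

Given $n$ large and $2<d\le\log n$, we always use
\begin{equation}\label{e:Ls}
L=\Big\lceil\frac d{2d-2}\log(dn)\Big\rceil,\qquad s=\Big\lfloor\frac{2L}d\Big\rfloor .
\end{equation}
With this choice,
\begin{equation}\label{e:params}
\tfrac12\log n\le L\le2\log n,\qquad s\ge L/d,\qquad dn2^{-L}\le W,\qquad 2^{L-s}\le4W.
\end{equation}

The next lemma decides which end of an edge stores the common bits. Its first part is the usual orientation argument, also used in~\cite{HNST}.

\begin{lem}\label{l:shares}
Let $L,s$ be any positive integers, and let $G$ be a graph with $\mad(G)\le2L/s$. There are integer \emph{shares} $x(v,e)\ge0$, for $v\in e\in E(G)$, such that:
\begin{itemize}
\item the two shares of each edge sum to $s$;
\item the shares at each vertex sum to at most $L$;
\item the edges with two positive shares form a forest $F$ on $V(G)$, whose components can be rooted so that the shares at each non-root vertex sum to exactly $L$.
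\end{itemize}
\end{lem}

\begin{proof}
Any $k$ edges cover at least $ks/L$ vertices. By Hall's theorem, $s$ copies of each edge can therefore be matched to incident vertices, with each vertex used at most $L$ times. This gives the first two properties.

Call an edge \emph{split} if both of its shares are positive, and call a vertex \emph{deficient} if its shares sum to less than $L$. Subject to the first two properties, minimize the number of split edges plus the number of deficient vertices.

If some split edges form a cycle, move one unit across each of them in the same direction. This preserves all sums, and repeating it makes some edge unsplit, a contradiction. If a path of split edges joins two deficient vertices, move units along the path towards one end until that end is no longer deficient or some edge is no longer split. This again contradicts minimality. So $F$ is a forest with at most one deficient vertex in each component, and we take that vertex, if it exists, as the root.
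\end{proof}

When $d$ is large, we cannot afford to guess which of the roughly $d$ pieces of a word belongs to a given neighbour. We avoid this by hashing the neighbours into buckets, in the spirit of~\cite{FKS}.

Let $D\ge3$ be an integer. Suppose that each vertex $v$ has a multiset $S(v)$ of at most $D$ of its neighbours, with multiplicities at most two. Give each vertex a \emph{key} in $[D]$. The \emph{profile} of $v$ consists of its own key and the multiset of the keys of $S(v)$. For $u\in S(v)$, let $r(v,u)$ be the number of members of $S(v)$, counted with multiplicity, that have the same key as $u$. For an edge $e=uv$, let $r(e)$ be the largest of $1$ and those of $r(u,v),r(v,u)$ that are defined.

\begin{lem}\label{l:keys}
There are at most $8^D$ possible profiles. If the keys are independent and uniform, then $\E[r(e)^q]=O_q(1)$ for every edge $e$ and every fixed $q>0$.
\end{lem}

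\begin{proof}
The number of profiles is at most $D\binom{2D}D\le8^D$. Also $r(v,u)\le2+2Y$, where $Y$ is binomial with mean at most one, and $\E e^Y\le e^{e-1}$.
\end{proof}

We can now treat graphs of given maximum degree. The words are built from shifted sequences, as in~\cite{HNST}, but over an alphabet of constant size.

\begin{lem}\label{l:bounded}
If $d$ is an integer with $3\le d\le\frac1{30}\log n$ and $G$ is an $n$-vertex graph with $\Delta(G)\le d$, then $\stww(G)=O(W)$.
\end{lem}

\begin{proof}
We may assume that $n$ is large and that $G$ has an edge. Apply Lemma~\ref{l:shares} with $(d,2)$ in place of $(L,s)$. Let $S(v)$ contain each neighbour $u$ with multiplicity $x(v,uv)$, and regard the members of $S(v)$ as arcs leaving $v$. Each edge gives exactly two arcs. Take $D=d$ and $\kappa(e)=r(e)^6$. By Lemma~\ref{l:keys} we can fix keys for which $T=O(dn)$. From now on $L$ and $s$ are as in \eqref{e:Ls}.

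\smallskip\noindent\emph{Headers.}
Number the arcs leaving $v$ consecutively, in non-decreasing order of the keys of their heads. Given $\zeta(v)\in\{0,1\}$, put the $j$th arc in \emph{track} $j+\zeta(v)\in\mathbb Z/d\mathbb Z$. Arcs with the same tail lie in different tracks. Choosing $\zeta$ from the roots of $F$ downwards, we can ensure that the two arcs of each edge of $F$ also lie in different tracks. Thus every edge uses two distinct tracks.

Let $h_v$ consist of the profile of $v$ and $\zeta(v)$. There are at most $16^d$ headers. Define the lengths by \eqref{e:length} with $f=\mu+16^{-d}$. Then (L1) holds, and $a(h)\le5d\le L/3\le L-s$.

\smallskip\noindent\emph{Words.}
A \emph{block} is a string of $24$ bits. Let $b=\lceil L/(24d)\rceil$. For each track $k$ we define a string $\psi_k(v)$ of $b$ blocks.

Call $v$ \emph{terminal} in track $k$ if no arc of this track leaves $v$, or if $v$ lies on a directed cycle of this track of length less than $b$. A terminal vertex receives a fresh random string, except that all vertices of such a cycle receive the same string. If $v$ is not terminal and its arc in track $k$ leads to $u$, then $\psi_k(v)$ consists of a fresh block followed by the first $b-1$ blocks of $\psi_k(u)$. This is well defined by induction on the index of the block.

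Follow track $k$ from $v$ for at most $b-1$ steps, stopping at the first terminal vertex. No vertex is repeated, so $\psi_k(v)$ consists of distinct fresh bits. Form $\phi(v)$ by listing the first bits of all $d$ strings $\psi_k(v)$, then their second bits, and so on. The word $\phi(v)$ is uniform and depends only on fresh bits within distance $2b$ of $v$. Since $(\log d)/d\le0.54$, condition (L2) holds with
\[R=d^{4b+1}\le d^5n^{0.18}.\]
As $\omega^*\le d^7$ and $W\ge n^{1/4}$, we have $R\omega^*(L+\log R)\le W$.

\smallskip\noindent\emph{Light edges.}
At depth $i$, at least the first $(L-i)/d-6$ bits of each $\psi_k(v)$ are visible. If an arc of track $k$ joins $v$ to $u$, then $\psi_k(v)$ and $\psi_k(u)$ are either equal or shifted by one block. So the two arcs of an edge give at least $2(L-i)/d-60$ disjoint pairs of equal visible bits.

Suppose that the edge $e$ is light and that the headers of its ends are known. To identify these pairs it suffices to specify, for each of the two arcs, its direction, its track, and whether there is a shift. The header of the tail and the key of the head leave at most $r(e)\le2^{i/6}$ options for the track. By \eqref{e:count} and (L1), a cell is therefore joined by light edges to at most
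\[(4\cdot2^{i/6})^2\cdot2^{(L-i)(1-2/d)+60}\le2^{64}\,2^{L-s}\]
cells, where we used $1-2/d\ge1/3$. This proves (L3). Lemma~\ref{l:label} and \eqref{e:params} complete the proof.
\end{proof}

For arbitrary real densities, the header of a vertex will also list its shares on the edges to its children in $F$. The next lemma assigns a \emph{discount} $\lambda(x)$ to each value $x$ of a share. By (b), the discounts essentially pay for the header. By (c) and (d), knowing a share narrows down the header at the other end of the edge by essentially the factor $2^{\lambda(x)}$.

\begin{lem}\label{l:discount}
Let $D\ge3$, and let $\mc H$ be a finite set whose elements $h$ consist of one of at most $8^D$ profiles and a sequence $(x_1,\dots,x_{c(h)})$ with terms in $[s-1]$. Write $x\in h$ if $x$ occurs in this sequence. Let $\mu$ be a probability distribution on $\mc H$, and let $z:\mc H\to\mathbb Z$. Then there are non-negative integers $a(h)$ satisfying \textup{(L1)} and non-negative integers $\lambda(x)$, for $x\in[s-1]$, such that:
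\begin{itemize}
\item[(a)] $\lambda(x)\le\min\{x,2\log x\}$;
\item[(b)] $a(h)\le\Lambda(h)+4D+5c(h)+2$, where $\Lambda(h)=\sum_j\lambda(x_j)$;
\item[(c)] $\displaystyle\sum_{h:\,z(h)=s-x}2^{-a(h)}\le3\cdot2^{-\lambda(x)}$;
\item[(d)] $\displaystyle\sum_{h:\,x\in h,\ c(h)\le k}2^{-a(h)}\le6k\cdot2^{-\lambda(x)}$ for every real $k\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
For $g:[s-1]\to[0,\infty)$ write $\|g\|=\sum_xg(x)$ and
\[\nu_g(h)=16^{-D}\prod_{j=1}^{c(h)}\frac{g(x_j)}{12}.\]
If $\|g\|\le6$, then
\begin{equation}\label{e:nu}
\sum_h\nu_g(h)\le2^{-D}\sum_{c\ge0}2^{-c}\le1,\qquad
\sum_{h:\,x\in h}\nu_g(h)\le2^{-D}\,\frac{g(x)}{12}\sum_{c\ge1}c\,2^{1-c}\le g(x).
\end{equation}
Define
\[g_0(x)=\frac1{x^2}+2^{-x}+\sum_{h:\,z(h)=s-x}\mu(h)+\sum_{h:\,x\in h}\frac{\mu(h)}{c(h)},\]
so that $\|g_0\|\le5$, and let
\[(\Phi g)(x)=g_0(x)+\sum_{h:\,z(h)=s-x}\nu_g(h).\]
The map $\Phi$ is continuous and monotone, and by \eqref{e:nu} it preserves the condition $\|g\|\le6$. Its iterates from the zero function therefore increase to a fixed point $g$ with $\|g\|\le6$.

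Define $a(h)$ by \eqref{e:length} with $f=\mu+\nu_g$, so that (L1) holds. Let
\[\lambda(x)=\max\{0,\lfloor\log(1/g(x))\rfloor\}.\]
Then $2^{-\lambda(x)-1}\le g(x)\le6\cdot2^{-\lambda(x)}$. Part (a) follows from $g\ge g_0$. Part (b) follows from $f(h)\ge16^{-D}24^{-c(h)}2^{-\Lambda(h)}$. The sum of $f$ over the headers in (c) is at most $(\Phi g)(x)=g(x)$. The sum of $f$ over the headers in (d) is at most $kg_0(x)+g(x)\le2kg(x)$, by \eqref{e:nu}. Since $2^{-a(h)}\le f(h)/2$, both (c) and (d) follow.
\end{proof}

The following deterministic bound is the main step towards Theorem~\ref{t:upper}(ii).

\begin{lem}\label{l:general}
For every $\gamma\in(0,1)$ there are $\eta,C>0$ with the following property. Let $G$ be an $n$-vertex graph and let $d>2$ be a real number such that
\[\mad(G)\le d,\qquad 2/d\le1-\gamma,\qquad\max\{d,\Delta(G)\}\le\eta\log n.\]
If $G$ has no cycle of length at most $C\log\log n$, then
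\[\stww(G)\le C\,W(n,d)\cdot\frac1n\sum_{v\in V(G)}2^{C\deg(v)/d}.\]
\end{lem}

\begin{proof}
We may assume that $G$ has an edge and that $n$ is large in terms of $\gamma$. Take $L,s$ from \eqref{e:Ls}, and set
\[\rho=1-\frac\gamma2,\qquad q=\frac{94}\gamma,\qquad D=\lceil d\rceil,\qquad t=4\lceil\log D\rceil,\qquad Y=\Big(1-\frac\gamma4\Big)L.\]
Note that $s\le(1-\gamma)L$, $W\ge n^{\gamma/2}$, $3\le D\le3d/2$ and $t\le4D$. We take $\eta\le\gamma/(4q)$, and small enough for \eqref{e:small} below.

\smallskip\noindent\emph{Weights and headers.}
Apply Lemma~\ref{l:shares}. Each edge outside $F$ has an end with share $s$, which we call its \emph{owner}. Let $S(v)$ be the set of the other ends of the edges owned by $v$. Then $|S(v)|\le L/s\le D$. For $e=uv$ put
\[\kappa(e)=\Big(r(e)\,2^{(\deg u+\deg v)/d}\Big)^q.\]
By Lemma~\ref{l:keys} we can fix keys for which
\begin{equation}\label{e:T}
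T=O_\gamma\Big(\sum_v\deg(v)\,2^{2q\deg(v)/d}\Big)=O_\gamma\Big(d\sum_v2^{(2q+1)\deg(v)/d}\Big).
\end{equation}

Order the children of each vertex in $F$ arbitrarily. Let $h_v$ consist of the profile of $v$ and the sequence $(x_1,\dots,x_c)$ of the shares of $v$ on the edges to its children. Let $\mc H$ be the set of headers that occur. The number
\[z(h_v)=L-s|S(v)|-\sum_jx_j\ge0\]
depends only on $h_v$. If $v$ is not a root, it equals the share of $v$ on the edge to its parent. Let $a$, $\lambda$ and $\Lambda$ be given by Lemma~\ref{l:discount}.

By Lemma~\ref{l:discount}(a) and concavity, $\Lambda(h)\le2c\log(L/c)$ whenever $c=c(h)\ge1$. Since $c$, $d$ and $\Delta(G)$ are at most $2\eta L$, we can choose $\eta$ so small that
\begin{equation}\label{e:small}
\max\big\{\Lambda(h),\ t,\ 15(d+\Delta(G))\big\}\le\gamma L/4\qquad\text{for all }h\in\mc H.
\end{equation}
In particular $a(h)\le\gamma L/2\le L-s$, by Lemma~\ref{l:discount}(b).

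\smallskip\noindent\emph{Layout of the words.}
The word of a vertex $v$ with header $h$ contains the following \emph{slots}, that is, disjoint sets of positions:
\begin{itemize}
\item a slot of size $s$ for each edge owned by $v$, listed in order of the keys of the other ends;
\item a slot of size $x_j-\lambda(x_j)$ for the edge to the $j$th child;
\item a last slot of size $z(h)+t$, which belongs to the edge to the parent if $v$ is not a root.
\end{itemize}
Their total size is $Y(h)=L-\Lambda(h)+t\ge Y$. The word also has $b(h)=D+c(h)+1$ \emph{seed} positions. Note that $b(h)$ is at least the number of slots.

Give the seeds \emph{time} $0$, and give the $j$th position of a slot of size $y$ time $j/y$. Arrange these positions in order of time, breaking ties by the order of the slots, and append $L$ padding positions. This layout depends only on $h$.

For an edge $e=uv$, let $y_u$ and $y_v$ be the sizes of its slots at $u$ and at $v$, where a missing slot has size zero. Then
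\begin{equation}\label{e:sizes}
y_u+y_v=\begin{cases}s&\text{if }e\notin F,\\ s-\lambda(x)+t&\text{if }e\in F\text{ and the parent has share }x.\end{cases}
\end{equation}
In both cases $y_u+y_v\le(1-3\gamma/4)L\le\rho Y$.

\smallskip\noindent\emph{Filling the words.}
Seeds, padding positions and the last slots of roots receive fresh random bits. The $j$th position of the slot of $e=uv$ at $v$ receives a copy of the bit at its \emph{source}. The source is the $j$th among the positions of $\phi(u)$ that are not in a slot of $e$.

We claim that the time of the source is at most $\tau=\rho j/y_v$. Indeed, there are at least as many seeds as slots, so at least $\tau(Y-y_u)$ positions of $\phi(u)$ outside the slot of $e$ have time at most $\tau$. Also $y_v\le\rho Y-y_u\le\rho(Y-y_u)$, so $\tau(Y-y_u)\ge j$. This proves the claim.

Thus passing to the source multiplies the time by at most $\rho$. Copied positions have times in $[1/L,1]$. So, from any position, we reach a fresh bit after at most
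\[r_0=1+\Big\lfloor\frac{\log L}{\log(1/\rho)}\Big\rfloor=O_\gamma(\log\log n)\]
steps. In particular, the words are well defined.

By the definition of a source, these steps trace a non-backtracking walk in $G$. For large $C$ the girth exceeds $2r_0$. Hence, if two positions of $\phi(v)$ lead to the same fresh bit, they trace the same walk. Distinct positions of a slot have distinct sources, so the two positions coincide. It follows that $\phi(v)$ is uniform, and (L2) holds with $R=\lceil\log n\rceil^{2r_0+1}=n^{o(1)}$. Moreover,
\[\omega^*\le\Delta(G)D^qn^{\eta q}\le n^{\gamma/4+o(1)},\]
so $R\omega^*(L+\log R)\le W$.

\smallskip\noindent\emph{Common bits on a light edge.}
Fix a depth $i$ and write $\Pi=2^{i/q}$. Let $e=uv$ be light at depth $i$. Then
\[r(e)\le\Pi\qquad\text{and}\qquad\deg u,\ \deg v\le di/q\le d\Pi.\]
Put $B=15(d+\max\{\deg u,\deg v\})$. Then $B\le15d(1+i/q)$, and $B\le Y/2$ by \eqref{e:small}. For $h\in\{h_u,h_v\}$, Lemma~\ref{l:discount}(b) gives
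\[b(h)+t+a(h)-\Lambda(h)\le9D+6c(h)+3\le B.\]
So the number of visible positions satisfies $L-i-a(h)\ge b(h)+Y(h)-(i+B)$.

Let $\tau=1-(i+B)/Y$. If $\tau\ge0$, then in each of the two words at least $(1-\tau)Y(h)\ge i+B$ slot positions have time greater than $\tau$. Hence all positions of time at most $\tau$ are visible in both words.

Pair each position in a slot of $e$ with its source. These pairs are disjoint, they carry equal bits, and they are determined by the two headers and by which slots belong to $e$. Let $\sigma$ be the number of these pairs in which both positions are visible. Sources have smaller times than their copies, so
\[\sigma\ge\tau(y_u+y_v)-2\ge y_u+y_v-\rho i-\frac{B(y_u+y_v)}Y-2.\]
This holds trivially if $\tau<0$. As $s/Y\le3/d$, we have $Bs/Y\le45(1+i/q)$. Also $Bt/Y\le t/2$. Writing $\sigma_0=s-\rho i-45i/q-47$, we obtain from \eqref{e:sizes} that
\begin{equation}\label{e:sigma}
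\sigma\ge\begin{cases}\sigma_0&\text{if }e\notin F,\\ \sigma_0+t/2-\lambda(x)&\text{if }e\in F\text{ and the parent has share }x.\end{cases}
\end{equation}

\smallskip\noindent\emph{Counting neighbouring cells.}
Put $N=2^{L-i-\sigma_0}$. By the choice of $q$, we have $N=2^{47}\,2^{L-s}\,\Pi^{-2}$. Fix a cell $P\in\mc P_i$ with header $h$. We use \eqref{e:count} and \eqref{e:sigma} to count the cells reached from $P$ by light edges, summing over the header $h'$ of the other end. Note that $2^{t/2}\ge d^2$.

For edges outside $F$ there are two choices for which end is the owner. The header of the owner and the key of the other end then leave at most $\Pi$ choices for the slot. By (L1), these edges reach at most $2\Pi N$ cells.

Next consider edges of $F$ whose parent end is in $P$. If there is a light one, then $c(h)\le d\Pi$. The slot of the $j$th child forces $z(h')=s-x_j$. By Lemma~\ref{l:discount}(c), the number of cells reached is at most
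\[\sum_{j=1}^{c(h)}\ \sum_{h':\,z(h')=s-x_j}N\,2^{-a(h')+\lambda(x_j)-t/2}\le3d\Pi N2^{-t/2}\le3\Pi N.\]

Finally consider edges of $F$ whose child end is in $P$. The share $x=s-z(h)$ of the parent is known, and we have $x\in h'$ and $c(h')\le d\Pi$. Given $h'$, there are at most $d\Pi$ choices for the slot at the parent. By Lemma~\ref{l:discount}(d), the number of cells reached is at most
\[d\Pi\sum_{h':\,x\in h',\ c(h')\le d\Pi}N\,2^{-a(h')+\lambda(x)-t/2}\le6d^2\Pi^2N2^{-t/2}\le6\Pi^2N.\]

The total is at most $11\Pi^2N$, so (L3) holds with $A=11\cdot2^{47}$. Lemma~\ref{l:label} gives $\stww(G)=O(W+T2^{-L})$. The result follows from \eqref{e:T} and \eqref{e:params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Suppose first that $G$ has at most $dn/2$ edges, where $d\ge\max\{2,\eta'\log n\}$ for a constant $\eta'>0$. Then \eqref{e:sqrt} gives
\begin{equation}\label{e:dense}
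\tww(G)=O(\sqrt{dn})=O\big(W\cdot(dn)^{1/(2d-2)}\big)=O_{\eta'}(W).
\end{equation}
Together with Lemma~\ref{l:bounded} and \eqref{e:compare}, this proves (i).

For (ii), let $d=\mad(G)$, so that $d\ge\bar d>1$. By \eqref{e:giant}, with high probability $2/d\le1-\gamma$, where $\gamma=\xi/(1+\xi)$. Take $\eta$ and $C$ from Lemma~\ref{l:general}, and let $\eta'>0$ be small in terms of $\eta$. By \eqref{e:dense} we may assume that $\bar d\le\eta'\log n$. Then \eqref{e:tail} and a union bound give $d\le\Delta(G)\le\eta\log n$ with high probability.

The expected number of cycles of length at most $C\log\log n$ is at most
\[\sum_{k\le C\log\log n}(n\pi)^k=n^{o(1)}.\]
So, with high probability, we can destroy all of them by deleting at most $n^{\gamma/2}\le W$ edges. This changes the sparse twin-width by at most $W$, and Lemma~\ref{l:general} applies to the remaining graph.

It remains to show that $\sum_vZ_v=O_\eps(n)$ with high probability, where $Z_v=2^{C\deg(v)/\bar d}$. For $K>0$ put $y=2^{K/\bar d}-1$. Then $y\bar d\le2^K$ by convexity, and \eqref{e:tail} gives
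\[\E\,2^{K\deg(v)/\bar d}=\sum_{k\ge0}y^k\,\E\binom{\deg v}k\le e^{y\bar d}\le e^{2^K}.\]
Hence $\E Z_v$ and $\E Z_v^2$ are $O_\eps(1)$. Now
\[\sum_vZ_v\le\sum_v\min\{Z_v,\log n\}+\frac1{\log n}\sum_vZ_v^2.\]
By Markov's inequality, the last term is at most $n$ with high probability. The first sum on the right changes by at most $4\log n$ when one edge is replaced by another. Since $m=O(n\log n)$, Azuma's inequality shows that it is within $n$ of its mean with high probability.
\end{proof}

\section{Lower bounds}\label{s:lower}

We first show that a graph of small sparse twin-width has a vertex ordering in which every division into intervals gives a sparse quotient. This is a quantitative form of the link between twin-width and grid minors in~\cite{BKTW}.

Given a partition of $V(G)$, call an unordered pair of parts, possibly equal, \emph{occupied} if some edge of $G$ has one end in each.

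\begin{lem}\label{l:order}
If $w\ge1$ and $\stww(G)\le w$, then $V(G)$ has a linear order in which every partition into $k$ intervals has at most $9wk$ occupied pairs.
\end{lem}

\begin{proof}
Let $\mc Q_1,\dots,\mc Q_n$ be a contraction sequence whose quotients have maximum degree at most $w$. Order $V(G)$ so that all parts of all the $\mc Q_t$ are intervals. Given a partition into intervals $I_1,\dots,I_k$, let $t_j$ be the least $t$ such that $I_j$ lies in a single part of $\mc Q_t$.

We claim that $I_j$ is adjacent to at most $8w$ intervals $I_{j'}$ with $t_{j'}\ge t_j$. If $t_j=1$, then $I_j$ is a single vertex and this is clear. Otherwise $I_j$ is covered by two parts of $\mc Q_{t_j-1}$, so its neighbours are covered by at most $2w+2$ parts of $\mc Q_{t_j-1}$. None of these parts contains an interval $I_{j'}$ with $t_{j'}\ge t_j$, so each meets at most two such intervals. As $4w+4\le8w$, the claim follows.

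So there are at most $8wk$ occupied pairs of distinct intervals, and at most $k$ other occupied pairs.
\end{proof}

\begin{lem}\label{l:count}
There is an absolute constant $C_0$ such that, for all $m\ge n$ and $0<\delta\le1$, at most $(C_0\delta n^2/m)^m$ graphs $G$ on $[n]$ with $m$ edges satisfy
\[\stww(G)\le\delta m^{\beta(2m/n)}.\]
\end{lem}

\begin{proof}
Let $w=\delta m^{\beta(2m/n)}$. We may assume that such a graph exists, so $2m/n\le w\le m$. Let $K=2^J$ be the largest power of two not exceeding $m/w$. Then $K\le n/2$.

Given such a graph, order its vertices as in Lemma~\ref{l:order} and divide them into $K$ non-empty intervals of size at most $2n/K$. There are at most $K^n$ possibilities for the resulting sequence of sets. For $0\le j\le J$, merge consecutive groups of $2^{J-j}$ intervals to obtain a partition into $2^j$ intervals, which we call level $j$.

Level $j$ has at most $9w2^j$ occupied pairs, and each of them splits into at most four pairs at level $j+1$. So, given the occupied pairs at level $j$, there are at most $2^{36w2^j}$ possibilities for those at level $j+1$. In total there are at most $2^{36wK}\le2^{36m}$ possibilities for the occupied pairs at level $J$.

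Once these are known, the $m$ edges are chosen among at most
\[9wK(2n/K)^2\le72w^2n^2/m\]
pairs of vertices. With $C_0=72e\cdot2^{36}$, the number of graphs is therefore at most
\[\Big(\frac mw\Big)^n\Big(\frac{C_0w^2n^2}{m^2}\Big)^m=\Big(\frac{C_0n^2}m\Big)^m\,\frac{w^{2m-n}}{m^{m-n}}.\]
Since $\beta(2m/n)=\frac{m-n}{2m-n}$, the last fraction equals $\delta^{2m-n}\le\delta^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(i)]
Let $m=dn/2$. By McKay and Wormald~\cite{MW}, for $d=o(\sqrt n)$ the number of $d$-regular graphs on $[n]$ is
\[\frac{(2m)!}{m!\,2^m(d!)^n}\,e^{-O(d^2)}.\]
For large $n$ this is at least $(n/(3d))^m$. Take $\delta=1/(12C_0)$. By Lemma~\ref{l:count}, the probability that $\stww(G)\le\delta m^{\beta(d)}$ is at most $(6C_0\delta)^m=2^{-m}$.

Finally, $m^{\beta(d)}\ge W/\sqrt2$, and $\Delta(G)=d=o(W)$ because $d\le n^{1/3}$ and $W=\Omega(\sqrt d\,n^{1/4})$. The result follows from \eqref{e:compare}.
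\end{proof}

For $G(n,m)$ we follow~\cite{HNST} in applying the count to a densest subgraph, after showing that this subgraph has linear size.

\begin{proof}[Proof of Theorem~\ref{t:lower}(ii)]
Let $\theta=\max\{1+\xi,m/n\}$, so that $\pi\le3\theta/n$. By \eqref{e:giant}, with high probability $d=\mad(G)\ge2\theta$.

Choose $0<\alpha\le1/5$ with $5e(5\alpha)^\xi\le1/2$. For $1\le x\le\alpha n$ and $k=\lceil\theta x\rceil$, the probability that some $x$ vertices span at least $k$ edges is at most
\[\binom nx\Big(\frac{ex^2\pi}{2k}\Big)^k\le\Big(\frac{en}x\Big)^x\Big(\frac{5x}n\Big)^{(1+\xi)x}=\Big(5e\Big(\frac{5x}n\Big)^\xi\Big)^x.\]
This is at most $2^{-x}$ and tends to zero for each fixed $x$, so its sum over $x$ tends to zero. Hence, with high probability, every set $X$ inducing a subgraph of average degree $d$ has more than $\alpha n$ vertices.

Now let $\delta=4^{-1/\alpha}/(3C_0)$. Fix a set $X$ of size $x>\alpha n$ and an integer $k\ge\theta x$. By Lemma~\ref{l:count}, the probability that $G[X]$ has exactly $k$ edges and sparse twin-width at most $\delta k^{\beta(2k/x)}$ is at most
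\[\Big(\frac{C_0\delta x^2\pi}k\Big)^k\le(3C_0\delta)^k=4^{-k/\alpha}.\]
The sum of this over all $X$ and $k$ is at most $2^n\cdot2\cdot4^{-n}=o(1)$.

So, with high probability, a densest induced subgraph $G[X]$, which has $k=d|X|/2\ge\alpha dn/2$ edges, satisfies
\[\stww(G)\ge\stww(G[X])>\delta k^{\beta(d)}\ge\delta\sqrt{\alpha/2}\;W.\]

By \eqref{e:tail}, $\Delta(G)=O(\bar d+\log n)$ with high probability. This is $o(W)$: we always have $W\ge n^{\beta(2+2\xi)}$, and if $3\le\bar d\le2n^{1/3}$ then $W=\Omega(\bar d^{\,1/2}n^{1/4})$. The result follows from \eqref{e:compare}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{t:main} expresses the twin-width in terms of the random variable $\mad(G)$. For $G(n,c/n)$ with $c>1$ fixed, this variable converges in probability to a constant~\cite{AS}. Replacing it by its limit in our formula would require an error bound of $O(1/\log n)$ in that convergence, which we have not proved.

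We have not tried to optimize constants, and we do not know whether $\tww(G)/n^{1/4}$ converges in probability for random cubic graphs $G$. Our constants also deteriorate as $\eps\to0$, so the regime $p=(1+o(1))/n$ raised in~\cite{HNST} remains open. Finally, the girth assumption in Lemma~\ref{l:general} is used only to make the words uniform. Removing it would give the bound $O(n^{\beta(d)})$ for all bounded-degree graphs of maximum average degree at most $d$, for every fixed real $d>2$.

\end{document}
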